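\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}

\renewcommand{\labelenumi}{\roman{enumi})}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\proj}{Proj}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\QQ{\mathbb Q}
\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\U{\mathrm U}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fk{\mathfrak k}
\def\fp{\mathfrak p}\def\ft{\mathfrak t}

\title[Invariants of polynomial degree]{Invariants of polynomial degree for semisimple group actions on affine spaces}
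\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a connected complex semisimple group $G$ act on a sum $V$ of copies of an irreducible representation, with $\dim G\le(\dim V)^{1-\eta}$ and $\dim V$ large. We show that the invariants of a single degree, polynomial in $\dim V$, have no common zeros and separate orbits outside a closed subset of large codimension. For forms of fixed degree and for tensors of fixed order, our bound on this codimension is within a constant factor of the codimension of the null cone, and so is optimal. Thus the exponential degree bounds of Derksen and Makam are caused by a very small set of points. The proof rests on an effective version of the Kempf--Ness theorem, which bounds the Seshadri constant of the GIT quotient in terms of the approximate symmetries of a zero of the moment map.
\end{abstract}

\maketitle

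\section{Introduction}

A linear action of a complex reductive group on an affine space $V$, together with a character $\rho$, has both a GIT quotient and a symplectic reduction. By the Kempf--Ness theorem \cite{KN}, in the form given by King \cite{King} and Hoskins \cite{Hoskins}, the two are homeomorphic. Hoskins also shows that the algebraic and Morse theoretic stratifications of the unstable locus agree. In particular, at every zero of the moment map some semi-invariant does not vanish, and semi-invariants tell apart the compact orbits of such zeros. These theorems do not say how large the degrees of the semi-invariants have to be.

The question of degrees goes back to Hilbert \cite{Hilbert}. General bounds were found by Popov \cite{Popov} and greatly improved by Derksen \cite{Derksen}, but they grow at least exponentially with the dimension of the group. For matrix semi-invariants, Derksen and Makam proved a polynomial bound \cite{DM1}. They then showed that there is no such bound in general: for $4$-tuples of cubic forms in $p$ variables, and for $9$-tuples of tensors in $(\CC^p)^{\otimes3}$, invariants of degree exponential in $p$ are needed to cut out the null cone \cite{DM2}. Their argument uses very special points, which leaves open how many points actually need invariants of large degree. The least degree of an invariant is known for several families of forms and tensors (see B\"urgisser and Ikenmeyer \cite{BI}), and for finite groups there are good bounds for separating generic orbits (see \cite{BD} and the references there). However, we know of no earlier lower bound for the codimension of the set of points which need large degree.

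In this paper we give such a bound. Let $G\subset\GL(V)$ be connected and semisimple with maximal compact subgroup $K$, and suppose that $V$ is a sum of copies of one irreducible representation. We write $N=\dim V$ and $n=\dim G$, and we put
\[ \ell=\min_{0\neq A\in i\fk}\frac{\tr(A^2)}{|A|^2}, \]
where $|A|$ is the operator norm on $V$. This number lies between $N/n$ and $N/\rk G$. The degree of every invariant is divisible by the number $m\le N$ of scalar matrices in $G$. Our main result (Theorem \ref{main}) is that, if $n\le N^{1-\eta}$ and $N$ is large in terms of $\eta$, then there is a closed cone $\mathcal E\subset V$ with
\[ \operatorname{codim}\mathcal E\geq \ell/C, \]
where $C$ is an absolute constant, which has the following property. For \emph{every} multiple $d\geq N^{200/\eta}$ of $m$, the invariants of degree $d$ have no common zero outside $\mathcal E$, and they define an injective immersion of the orbit space $\PP(V-\mathcal E)/G$.

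For cubic forms in $p$ variables and for $(\CC^p)^{\otimes 3}$, and so also for the examples of \cite{DM2}, the set $\mathcal E$ has codimension at least a constant times $p^2$. This is best possible, because $\mathcal E$ has to contain the null cone, whose codimension is $O(p^2)$. Nor can $\mathcal E$ be replaced by the null cone or the discriminant: already in codimension $O(p^2\log p)$ there are smooth cubics at which all invariants of a given polynomial degree vanish.

The proof has an algebraic half and a symplectic half. On the algebraic side, we use Demailly's method \cite{Dem92} to pass from a lower bound for the Seshadri constant of the quotient to invariants of low degree. We solve the $\bar\partial$-equation on $\PP(V)$, so that the singularities of the quotient play no role. On the symplectic side, we call a zero of the moment map rigid if it has no approximate symmetries, and we show that every orbit which meets a large ball around a Gaussian vector contains a rigid vector. That random operators and tensors can be scaled to zeros of the moment map by well-conditioned matrices was shown, in various ranges, in \cite{KLR,FORW}. Our argument is different and applies to every group. It shows that the solution of a constrained scaling problem is a Lipschitz and equivariant function of the vector, and deduces that the constraint is inactive. The two halves are joined by an effective Kempf--Ness theorem (Theorem \ref{effKN}), which says that rigid vectors have large Seshadri constant.

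We have not tried to optimise the exponent, and the proof does not construct the invariants. We do not treat sums of non-isomorphic representations, nor representations whose dimension is comparable to $\dim G$.

The paper is arranged in four further sections. In \S\ref{sec GIT} we relate Seshadri constants to degrees of invariants. In \S\ref{sec sym} we define rigid vectors and prove that they are abundant. In \S\ref{sec comp} we prove the effective Kempf--Ness theorem and deduce the main result. In \S\ref{sec ex} we apply it to tensors and forms and discuss its sharpness.

\section{Geometric invariant theory and Seshadri constants}\label{sec GIT}

Throughout the paper, $G\subset\GL(V)$ is a non-trivial connected complex semisimple group. We write $N=\dim V$ and $n=\dim G$, and we assume that $q:=N-n-1$ is positive. The letter $C$ denotes an absolute positive constant which may change from line to line, and the constants implied by $O(\cdot)$ are also absolute.

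Let $H=\CC^*\cdot G$, let $m$ be the order of $G\cap\CC^*$, and let $\rho$ be the character of $H$ given by $\rho(\lambda g)=\lambda^m$. Let $R_d$ be the space of $G$-invariant polynomials of degree $d$ on $V$. It is zero unless $m$ divides $d$, in which case it consists of the semi-invariants of $H$ of weight $\rho^{d/m}$. We consider the GIT quotient
\[ \pi:V^{\mathrm{ss}}\to X=V/\!/_\rho H=\proj\bigoplus_d R_d. \]
It carries an ample $\QQ$-line bundle $L$ with $H^0(X,eL)=R_e$ for all sufficiently divisible $e$.

We call $v\in V$ \emph{free} if $G\cdot v$ is closed and the stabiliser of $v$ in $H$ is trivial. By Luna's slice theorem \cite{Luna}, the free points form the preimage of a smooth open subset $X^{\mathrm{fr}}\subset X$, and $\pi$ is a principal $H$-bundle over $X^{\mathrm{fr}}$. If $X^{\mathrm{fr}}$ is nonempty, then it has dimension $q$.

\begin{defn}
The \emph{Seshadri constant} of $x\in X^{\mathrm{fr}}$ is
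\[ \varepsilon(x)=\inf_\Gamma\frac{L\cdot\Gamma}{\mult_x\Gamma}, \]
where $\Gamma$ runs over the irreducible curves in $X$ through $x$. For rational $t>0$, we put $X_t=\{x\in X^{\mathrm{fr}}:\varepsilon(x)>t\}$.
\end{defn}

Let $E$ be the exceptional divisor of the blow-up of $X$ at $x$. Then $x\in X_t$ if and only if $L-tE$ is ample \cite[\S5.1]{Laz}. Ampleness is an open condition in proper families \cite[Theorem 1.2.17]{Laz}, so $X_t$ is Zariski open. Moreover, if $x\in X_t$ and $e$ is sufficiently divisible, then $x$ is the only common zero in $X$ of the elements of $R_e$ which vanish to order at least $te$ at $x$.

We use the following form of the $L^2$ existence theorem \cite[Chapter VIII, Theorem 6.1]{DemBook}.

\begin{thm}[H\"ormander, Demailly]\label{L2}
Let $\Omega$ be a Stein manifold with a smooth Hermitian holomorphic line bundle whose curvature form $\Theta$ is positive, and use $\Theta$ as a K\"ahler metric. Then every smooth, square integrable, $\bar\partial$-closed $(\dim\Omega,1)$-form with values in this bundle equals $\bar\partial w$ for a smooth square integrable $(\dim\Omega,0)$-form $w$.
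\end{thm}

\begin{prop}\label{degree}
Let $d\geq 2N/t$ be a multiple of $m$. Then the elements of $R_d$ have no common zero over $X_t$, and they define an injective immersion $X_t\to\PP(R_d^*)$.
\end{prop}

\begin{proof}
It suffices to show that, at any two distinct points $x_1,x_2\in X_t$, an element of $R_d$ can be given arbitrary $1$-jets.

Fix a sufficiently divisible $e$. By taking products, we find nonzero $F_1,F_2,\dots\in R_{2e}$ which vanish to order at least $te$ at $x_1$ and $x_2$ and have no other common zero in $X$. Let $Q_1,Q_2,\dots$ be a basis of $R_e$, which we may assume embeds $X$. Put $a=2(q+1)/t$, so that $a<d$, and define
\[ \phi=\frac a{2e}\log\sum|F_j|^2+\frac{d-a}e\log\sum|Q_j|^2. \]
Then $e^{-\phi}$ is a $G$-invariant singular metric on $\mathcal O(d)$ over $\PP(V)$, and $e^{-\phi(v)}\|v\|^{2d}$ is bounded below. Here $\|\cdot\|$ is any Hermitian norm on $V$. On the affine open set $\Omega=\{F_1\neq0\}\subset\PP(V^{\mathrm{ss}})$, the metric $e^{-\phi}\|v\|^{-2N}$ on $\mathcal O(d+N)$ is smooth. Its curvature $\Theta$ is positive and satisfies $\Theta\geq\pi^*\omega$, where $\omega$ is the form on $X$ which comes from the second term of $\phi$. The form $\omega$ is K\"ahler on $X^{\mathrm{fr}}$. Top degree forms with values in $\mathcal O(d+N)$ are sections $w$ of $\mathcal O(d)$. Up to a constant, their squared norm is $\int|w|^2e^{-\phi}$, where the integral is taken for the Fubini--Study volume.

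Choose disjoint coordinate balls $B_i$ centred at $x_i$, with trivialisations $\pi^{-1}(B_i)\cong H\times B_i$. Let $f_i$ be any holomorphic function on $B_i$, and let $\beta_i$ be a compactly supported smooth function on $B_i$ which equals $1$ near $x_i$. Put
\[ u(h,z)=\rho(h)^{d/m}\beta_i(z)f_i(z)\quad\text{on }H\times B_i, \]
and put $u=0$ on the rest of $V^{\mathrm{ss}}$. This is a smooth $G$-invariant section of $\mathcal O(d)$. It is bounded by a multiple of $(\sum|Q_j|^2)^{d/2e}$, and hence by a multiple of $\|v\|^d$. The form $\bar\partial u$ is pulled back from a compact subset of $\bigcup(B_i-\{x_i\})$. As $\Theta\geq\pi^*\omega$, the function $|\bar\partial u|_\Theta^2e^{-\phi}$ is bounded on $\Omega$. Theorem \ref{L2} therefore gives a section $w$ on $\Omega$ with
\[ \bar\partial w=\bar\partial u,\qquad \int|w|^2e^{-\phi}<\infty. \]

The section $f=u-w$ is holomorphic on $\Omega$ and square integrable for the Fubini--Study metric. Hence it extends across $\{F_1=0\}$ to a polynomial of degree $d$. Near $\pi^{-1}(x_i)$ the section $w=u-f$ is holomorphic, and locally there $e^{-\phi}$ is at least a positive multiple of $\|z\|^{-2(q+1)}$. So $w$ vanishes to order at least two along $\pi^{-1}(x_i)$. The average of $f$ over a maximal compact subgroup of $G$ is then an element of $R_d$ whose $1$-jet at $x_i$ is that of $f_i$.
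\end{proof}

\section{The moment map and rigid vectors}\label{sec sym}

From now on we make the following assumption.

\begin{ass}\label{ass}
The representation $V$ is a sum of copies of one irreducible representation of $G$, and $N\geq100$.
\end{ass}

Thus the centre of $G$ acts by scalars, and no simple factor of $G$ fixes a nonzero vector. We fix a maximal compact subgroup $K\subset G$ and a $K$-invariant Hermitian inner product on $V$, and we put $\hat K=\U(1)\cdot K$. Lie algebras are denoted by the corresponding German letters, and $\fp=i\fk$. For an operator $Z$, we write $|Z|$ for the operator norm and $\|Z\|$ for the Hilbert--Schmidt norm. We let $T$ be the complexification of a maximal torus of $\hat K$, and we put $\ft=\fg\cap\operatorname{Lie}T$.

The moment map $\mu:V\to\fp$ is defined by $\tr(\mu(v)A)=\langle Av,v\rangle$ for $A\in\fp$. The unit vectors with $\mu(v)=0$ form, up to scale, the zero level of the moment map for $\hat K$ shifted by $\rho$. For $A\in\fp$, the function $\tau\mapsto\|e^{\tau A}v\|^2$ is convex. By \cite{KN}, we have $\mu(v)=0$ if and only if $v$ has minimal length in $G\cdot v$, and in that case $G\cdot v$ is closed.

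\begin{lemma}\label{basic}
Let $\ell=\min\{\|A\|^2/|A|^2:0\neq A\in\fp\}$.
\begin{enumerate}
\item Every orthonormal basis $Y_1,\dots,Y_n$ of $\fp$ satisfies $\sum Y_a^2=n/N$.
\item We have $N/n\le\ell\le N/\rk G$, and $|Z|\le\sqrt{2/\ell}\,\|Z\|$ for $Z\in\fg$.
\item For $A\in\ft$ we have $|A|\le N^2\max_\alpha|\alpha(A)|$, where $\alpha$ runs over the roots.
\end{enumerate}
\end{lemma}

\begin{proof}
The Casimir operator $\sum Y_a^2$ is a scalar of trace $n$. This gives i) and the lower bound for $\ell$. Let $B_1,B_2,\dots$ be an orthonormal basis of $\fp\cap\ft$. Some weight $\chi$ of $V$ has $\sum\chi(B_i)^2\geq\rk G/N$, and the element $A=\sum\chi(B_i)B_i$ gives the upper bound. For the last claim of ii), split $Z$ into its Hermitian and skew-Hermitian parts.

For iii), use the Killing form to write a weight of $\ft$ as $\chi=\sum_\alpha(\chi,\alpha)\alpha$. Since $(\alpha,\alpha)\le1$ and $|\chi(\alpha^\vee)|\le N$, each coefficient has absolute value at most $N$.
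\end{proof}

\subsection{Rigid vectors}

\begin{defn}
Let $0<\delta\le1$. A unit vector $v$ is \emph{$\delta$-rigid} if $\mu(v)=0$ and every $k\in\hat K$ can be written as $k=e^A$ with $A\in\hat\fk$ and $\delta|A|\le\|kv-v\|$.
\end{defn}

It is enough to test the elements which are far from the centre.

\begin{lemma}\label{criterion}
Let $v$ be a unit vector with $\mu(v)=0$, and let $0<\gamma\le1$. Suppose that $\|kv-v\|\geq\gamma$ for all $k\in\hat K$ with $|\Ad k-1|\geq1$. Then $v$ is $\gamma N^{-4}$-rigid.
\end{lemma}

\begin{proof}
Let $k\in\hat K$. After changing the maximal torus, we may assume that $k\in T$. Put $\Delta=|\Ad k-1|=\max_\alpha|\alpha(k)-1|$. If $\Delta>0$, then $|\Ad k^j-1|\geq1$ for some positive integer $j\le3/\Delta$. Since $\|k^jv-v\|\le j\|kv-v\|$, we obtain $\Delta\le3\|kv-v\|/\gamma$.

Choose $A\in\fk\cap\ft$ with $e^{\alpha(A)}=\alpha(k)$ and $|\alpha(A)|\le\pi\Delta/2$ for all simple roots $\alpha$. Roots have height at most $N$, so $|A|\le2N^3\Delta$ by Lemma \ref{basic}. The element $ke^{-A}$ is central, so it is a scalar $e^{i\beta}$ with $|\beta|\le\frac\pi2(\|kv-v\|+|A|)$. Hence $|A+i\beta|\le17N^3\|kv-v\|/\gamma$.
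\end{proof}

A \emph{Gaussian vector} is a random vector in $V$ with density $\pi^{-N}e^{-\|v\|^2}$. The aim of this section is the following result, which we prove in \S\ref{sec proof}.

\begin{thm}\label{abundant}
There is an absolute constant $c>0$ with the following property. Let $0<\eta<1$, and suppose that $n\le N^{1-\eta}$ and that $N$ is large in terms of $\eta$. Let $v$ be a Gaussian vector. Then, with probability at least $3/4$, the $H$-orbit of every $z\in V$ with $\|z-v\|\le c\sqrt\ell$ contains an $N^{-46/\eta}$-rigid vector.
\end{thm}

\subsection{Weights and roots}

Generic stabilisers are usually studied by comparing the weights of $V$ with the roots, as in \cite{AVE}. We need a version of this comparison which allows approximate equalities.

\begin{lemma}\label{weights}
Let $\psi\geq0$ be an even function on the characters of $T$ with $\psi(\chi+\chi')\le2\psi(\chi)+2\psi(\chi')$. Let $\Psi$ be the sum of $\psi$ over the weights of $V$, counted with multiplicity. Then
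\[ \max_\alpha\psi(\alpha)\le\frac{9\Psi}\ell\qquad\text{and}\qquad\sum_\alpha\psi(\alpha)\le\frac{72\,n\Psi}N. \]
\end{lemma}

\begin{proof}
Fix a simple factor $G'$ of $G$, with rank $r$, dimension $n'$ and Cartan subalgebra $\ft'\subset\ft$. As $V^{G'}=0$, the simple root vectors of $G'$ embed $V^{\ft'}$ in the sum of the $\ft'$-weight spaces of the simple roots. The same holds for the negatives of the simple roots. So at least $2N/3$ of the weights are nonzero on $\ft'$.

Let $\alpha$ be a root of $G'$. Some $r$ Weyl conjugates of $\alpha^\vee$ span $\ft'$, so at least $2N/(3r)$ weights are nonzero on $\alpha^\vee$. These weights lie in $\alpha$-strings of length at least two. A string of length $b\geq2$ contains at least $b/3$ disjoint pairs of adjacent weights, and each such pair contributes at least $\psi(\alpha)/2$ to $\Psi$. Therefore
\begin{equation}\label{one root}
\psi(\alpha)\le9r\Psi/N.
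\end{equation}
Together with Lemma \ref{basic} ii), this gives the first inequality.

For the second, we show that the roots of $G'$ contribute at most $72n'\Psi/N$. If $r\le8$, this follows from (\ref{one root}). Otherwise $G'$ is classical. All but at most $2r$ of its roots then form one Weyl orbit $O$, and $O$ contains the roots of a subalgebra $\mathfrak{sl}_r$. Averaging $\psi$ over the Weyl group of $G'$ changes neither the hypotheses nor the two sums. So we may assume that $\psi$ takes a constant value $b$ on $O$.

Let $V_1$ be the sum of the weight spaces with $\psi<b/4$, and let $V_2$ be the sum of the others. No two weights of $V_1$ differ by an element of $O$. Hence a matrix in $\mathfrak{sl}_r$ with zero diagonal maps $V_1$ into $V_2$, and so has rank at most $2\dim V_2$ on $V$. Every traceless matrix is conjugate to one with zero diagonal, so this bound holds for all of $\mathfrak{sl}_r$. On the other hand, the diagonal subalgebra of $\mathfrak{sl}_r$ is a hyperplane in $\ft'$, and together with one Weyl conjugate it spans $\ft'$. So a general diagonal matrix has rank at least $N/3$ on $V$. It follows that $\Psi\geq(N/6)(b/4)$. Using (\ref{one root}) for the roots outside $O$, we find that the contribution of $G'$ is at most $(24n'+18r^2)\Psi/N\le72n'\Psi/N$.
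\end{proof}

We also need to know that there are few elements which move few roots.

\begin{lemma}\label{net}
Let $s\geq1$ be an integer and let $0<\tau\le1$. There is a set $\mathcal N(s,\tau)\subset\hat K$, with at most $(N/\tau)^{Cs}$ elements, which has the following property. If $k\in\hat K$ and $\Ad k$ has at most $s$ eigenvalues at distance more than $\tau$ from $1$, then $|k-k_0|\le N^5\tau$ for some $k_0\in\mathcal N(s,\tau)$.
\end{lemma}

\begin{proof}
We may assume that $s\le N$ and $\tau<N^{-4}$. Up to conjugacy, $k=\zeta\exp(2\pi i\sum a_j)$, where $\zeta\in\U(1)$ and $a_j$ lies in the closed fundamental alcove of the $j$th simple factor. This alcove is a simplex. At each of its vertices, a positive root takes the value $0$, the value $1$, or a value in $[1/6,5/6]$.

Define $a_j'$ by setting to zero those barycentric coordinates of $a_j$ which are at most $2\tau$, and adding them to the largest coordinate. Let $k'=\zeta\exp(2\pi i\sum a'_j)$. Then $|k-k'|\le N^4\tau$ by Lemma \ref{basic} iii). Suppose that a positive root $\alpha$ of the $j$th factor has $|\alpha(k)-1|\le\tau$. Then $\alpha(a_j)$ is within $\tau/4$ of $0$ or $1$. So $\alpha$ takes that integer value at every vertex whose coordinate exceeds $2\tau$, and hence $\alpha(k')=1$. Thus at most $s$ roots are non-trivial on $k'$.

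If all roots of the $j$th factor are trivial on $k'$, then $\exp(2\pi ia'_j)$ is a scalar, and we absorb it into $\zeta$. Otherwise, suppose that $a'_j$ is interior to a face of dimension $d_j$. Then at least $\max(1,d_j)$ roots of this factor are non-trivial on $k'$. So $k'=\zeta\exp(2\pi i\sum t_hp_h)$, where $t_h\in(0,1]$ and the $p_h$ are at most $2s$ of the at most $N$ alcove vertices.

The set of these vertices determines the centraliser $\fk'$ of $k'$ in $\fk$, which has codimension at most $s$. For the metric defined by $\|\cdot\|$, the group $K$ has diameter at most $N^3$, again by Lemma \ref{basic} iii). Hence every conjugate of $k'$ has the form $e^Yk'e^{-Y}$, where $Y\in\fk$ is orthogonal to $\fk'$ and $\|Y\|\le N^3$. For each choice of vertices, this is an $N^4$-Lipschitz function of the at most $3s+1$ real parameters $(\zeta,t,Y)$. We take for $\mathcal N(s,\tau)$ the union of the images of $\tau$-nets in these parameter spaces.
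\end{proof}

\subsection{Moving a Gaussian vector to the zero level}

Let $v$ and $v'$ be independent Gaussian vectors. We use three standard facts.
\begin{itemize}
\item[(G1)] If $f:V\to\RR$ is $\Lambda$-Lipschitz, then $f(v)$ has variance at most $\Lambda^2$, and for $t>0$ we have $\Pr(|f-\EE f|\geq t)\le2e^{-t^2/2\Lambda^2}$ \cite{Ledoux}.
\item[(G2)] If $F$ is a Lipschitz or polynomial map from $V$ to a finite-dimensional normed space, then $\EE|F-\EE F|\le\frac\pi2\EE|DF_v(v')|$ \cite[Theorem 2.2]{Pisier}.
\item[(G3)] Let $S$ be a linear combination of fixed matrices of size at most $N$, with independent real standard Gaussian coefficients. Then $(\EE|S|)^2\le2\log(2N)\max(|\EE SS^*|,|\EE S^*S|)$ \cite[Theorem 4.1.1]{Tropp}.
\end{itemize}
For $v\in V$, let $M_v:\fg\to V$ be the infinitesimal action $Z\mapsto Zv$. We put $\sigma=\sqrt{(n/N)\log N}$ and assume that $\sigma\le1$.

\begin{lemma}\label{isometry}
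We have $\EE|M_v^*M_v-1|\le C\sigma$.
\end{lemma}

\begin{proof}
Since $\EE M_v^*M_v=1$, the left hand side $x$ is at most $\pi\EE|S|$ by (G2), where $S=M_v^*M_{v'}$. Fix $v$ and take expectations over $v'$. We have $\EE M_{v'}M_{v'}^*=\sum Y_a^2=n/N$, so $|\EE SS^*|\le(n/N)|M_v|^2$. For $Z\in\fg$,
\[ \EE\|SZ\|^2=\sum_a\|Z^*Y_av\|^2\le2\sum_a\|Y_aZ^*v\|^2+2\sum_a\|[Z^*,Y_a]v\|^2\le\frac{10n}N|M_v|^2\|Z\|^2, \]
because $\sum_a\|[Z^*,Y_a]\|^2\le4(n/N)\|Z\|^2$. Now (G3) gives $x\le C\sigma\,\EE|M_v|\le C\sigma\sqrt{1+x}$, and the lemma follows.
\end{proof}

Let $\mathcal G_\kappa$ be the set of $v\in V$ for which all $n$ singular values of $M_v$ lie in $[1-\kappa,1+\kappa]$. This set is $K$-invariant. Since $\sum\|Y_av\|^2=(n/N)\|v\|^2$, its elements satisfy $(1-\kappa)^2N\le\|v\|^2\le(1+\kappa)^2N$.

\begin{prop}\label{scaling}
There is an absolute constant $\kappa>0$, and there are $K$-equivariant $C$-Lipschitz maps $A:V\to\fp$ and $u:V\to V$, such that the following hold.
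\begin{enumerate}
\item If $v\in\mathcal G_\kappa$, then $u(v)=e^{A(v)}v$ and $N/2\le\|u(v)\|^2\le2N$.
\item If $v\in\mathcal G_\kappa$ and $|A(v)|<\kappa$, then $\mu(u(v))=0$.
\item For a Gaussian vector $v$, we have $\EE|A(v)|\le C\sigma$.
\end{enumerate}
Here the Lipschitz constant of $A$ refers to the norm $\|\cdot\|$ on $\fp$.
\end{prop}

\begin{proof}
Let $\mathcal B=\{A\in\fp:|A|\le\kappa\}$, and let $\Pi:\fp\to\mathcal B$ be the nearest point projection for $\|\cdot\|$, which is $1$-Lipschitz. For $v\in\mathcal G_\kappa$, define
\[ \Phi_v:\mathcal B\to\mathcal B,\qquad \Phi_v(A)=\Pi\bigl(A-\tfrac12\mu(e^Av)\bigr). \]
Let $A\in\mathcal B$ and $Y\in\fp$. For $0\le\tau\le1$, the element $e^{-\tau A}Ye^{\tau A}$ lies in $\fg$, at distance $O(\kappa)\|Y\|$ from $Y$. Hence both of the vectors
\[ Ye^Av=e^A(e^{-A}Ye^A)v\qquad\text{and}\qquad \partial_Y(e^Av)=e^A\int_0^1(e^{-\tau A}Ye^{\tau A})v\,d\tau \]
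are at distance $O(\kappa)\|Y\|$ from $Yv$. It follows that, for $Y'\in\fp$,
\[ \partial_Y\tr(\mu(e^Av)Y')=2\operatorname{Re}\langle Y'e^Av,\partial_Y(e^Av)\rangle=2\tr(YY')+O(\kappa)\|Y\|\|Y'\|. \]
So $\Phi_v$ is $\frac12$-Lipschitz if $\kappa$ is small, and it has a unique fixed point $A(v)$.

For $v,v'\in\mathcal G_\kappa$, we have
\[ \tr\bigl((\mu(e^Av)-\mu(e^Av'))Y\bigr)=\operatorname{Re}\langle Ye^A(v+v'),e^A(v-v')\rangle=O(1)\|Y\|\|v-v'\|. \]
Therefore $A(v)$ is a $C$-Lipschitz function of $v\in\mathcal G_\kappa$. By the estimate for $\partial_Y(e^Av)$, so is $u(v)=e^{A(v)}v$. Both maps are $K$-equivariant. We extend them to $V$ by Kirszbraun's theorem and then average over $K$, so that they remain equivariant.

Part i) holds for small $\kappa$. If $A(v)$ is interior to $\mathcal B$, then it is its own only preimage under $\Pi$, and this gives ii). For iii), note that $\EE A(v)$ is fixed by $K$ and so is zero. For fixed $v$, we can write $DA_v(v')=\sum s_a\xi_aY_a$, where $(Y_a)$ is an orthonormal basis of $\fp$, the $\xi_a$ are independent standard Gaussians and $|s_a|\le C$. Since $\sum s_a^2Y_a^2\le Cn/N$, part iii) follows from (G2) and (G3).
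\end{proof}

\subsection{The proof of Theorem \ref{abundant}}\label{sec proof}

As $N\to\infty$ with $\eta$ fixed, we have $\sigma\to0$ and $\ell\geq N^\eta\to\infty$. By Lemma \ref{isometry} and Proposition \ref{scaling}, the conditions
\begin{equation}\label{event1}
v\in\mathcal G_{\kappa/2},\qquad|A(v)|\le\kappa/4
\end{equation}
hold with probability tending to $1$.

For $k\in\hat K$, let $P(k,\tau)$ be the spectral projection of $k$ on $V$ for the eigenvalues at distance more than $\tau$ from $1$. Such a projection $P$ lies in the linear span of $G$. By Assumption \ref{ass}, the average of its $K$-conjugates is therefore the scalar $\rk P/N$. Since $u$ is equivariant,
\[ \EE\|Pu(v)\|^2=\frac{\rk P}N\,\EE\|u(v)\|^2\geq\frac{\rk P}4. \]
If $\rk P\geq\nu$ and $\nu$ is large, then (G1) gives $\EE\|Pu(v)\|\geq\sqrt\nu/3$, and hence
\begin{equation}\label{tail}
\Pr\bigl(\|Pu(v)\|\le\sqrt\nu/4\bigr)\le2e^{-\nu/C}.
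\end{equation}

Put $J=\lceil2/\eta\rceil$ and $\tau_i=N^{-7i}$. For an integer $\nu$ with $\ell/20\le\nu\le N$, put $s_\nu=\lceil144N^{-\eta/2}\nu\rceil$. Let $\mathcal P_\nu$ be the set of those projections
\[ P(k_0,\tau_i/2),\qquad1\le i<2J,\quad k_0\in\mathcal N(s_\nu,\tau_{i+1}), \]
which have rank at least $\nu$. By Lemma \ref{net}, we have $\log|\mathcal P_\nu|\le CJs_\nu\log N$, which is $o(\nu)$ uniformly in $\nu$. So (\ref{tail}) shows that, with probability tending to $1$,
\begin{equation}\label{event2}
\|Pu(v)\|\geq\sqrt\nu/4\quad\text{for all }\nu\text{ and all }P\in\mathcal P_\nu.
\end{equation}

Suppose now that $v$ satisfies (\ref{event1}) and (\ref{event2}), and that $\|z-v\|\le c\sqrt\ell$. By Lemma \ref{basic} ii) and Proposition \ref{scaling}, both $|M_z-M_v|$ and $|A(z)-A(v)|$ are $O(c)$. If $c$ is a small absolute constant, then $z\in\mathcal G_\kappa$ and $|A(z)|<\kappa$. Hence $y=u(z)$ lies in $G\cdot z$, and it satisfies $\mu(y)=0$ and $\|y\|^2\le2N$. Since $\|y-u(v)\|=O(c)\sqrt\ell$, we also have $\|Py\|\geq\sqrt\nu/8\geq1$ for all $P\in\mathcal P_\nu$.

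Let $k\in\hat K$ satisfy $|\Ad k-1|\geq1$, and put $\nu_i=\rk P(k,\tau_i)$. We evaluate characters on a conjugate of $k$ in $T$. Lemma \ref{weights}, applied to $\psi(\chi)=|\chi(k)-1|$, gives $\ell/9\le2\nu_1+N\tau_1$. So $\nu_1\geq\ell/20$. As $\nu_{2J+1}\le N$, there is an odd $i<2J$ with $\nu_{i+2}\le N^{\eta/2}\nu_i$. We put $\nu=\nu_i$ and apply Lemma \ref{weights} again, this time to
\[ \psi(\chi)=\min\bigl(1,|\chi(k)-1|/\tau_{i+1}\bigr). \]
Here $\Psi\le\nu_{i+2}+N^{-6}\le2N^{\eta/2}\nu$. Hence at most $72N^{-\eta}\Psi\le s_\nu$ roots satisfy $|\alpha(k)-1|>\tau_{i+1}$.

By Lemma \ref{net}, there is $k_0\in\mathcal N(s_\nu,\tau_{i+1})$ with $|k-k_0|\le N^{-2}\tau_i$. Comparing the singular values of $k-1$ and $k_0-1$, we see that $P=P(k_0,\tau_i/2)$ has rank at least $\nu$. So $P\in\mathcal P_\nu$, and
\[ \|ky-y\|\geq\tfrac12\tau_i\|Py\|-N^{-2}\tau_i\|y\|\geq\tau_i/4\geq\tau_{2J}\|y\|. \]
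By Lemma \ref{criterion}, the vector $y/\|y\|$ is $N^{-14J-4}$-rigid. Since $J\le3/\eta$, we have $14J+4\le46/\eta$, and the theorem follows. \qed

\section{From the symplectic to the algebraic description}\label{sec comp}

In this section we combine the two previous ones. There are two main results:

\medskip

i) The image of a rigid vector in the GIT quotient has large Seshadri constant (Theorem \ref{effKN}).

\medskip

ii) Invariants of polynomial degree suffice outside a set of large codimension (Theorem \ref{main}).

\subsection{An effective Kempf--Ness theorem}

Let $\varphi(v)=\log\inf_{g\in G}\|gv\|^2$. We use the asymptotic form of the Kempf--Ness theorem (see Zhang \cite{Zhang}, and Franks and Walter \cite{FW}). It states that
\begin{equation}\label{FW}
\varphi(v)=\sup_f\frac{\log|f(v)|^2}{\deg f},
\end{equation}
where $f$ runs over the homogeneous invariants of positive degree with $|f|\le1$ on the unit sphere. This formula gives no control on $\deg f$. That control comes from the next theorem together with Proposition \ref{degree}.

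\begin{thm}[Effective Kempf--Ness theorem]\label{effKN}
If $v$ is $\delta$-rigid, then $v$ is free and $\varepsilon(\pi(v))\geq\delta^4/C$.
\end{thm}

Rigidity implies that $\|kv-v\|\geq\delta|k-1|$ for $k\in\hat K$, and hence that $\|Av\|\geq\delta|A|$ for $A\in\fp$. Write $Z\in\fh$ as $\lambda+A_1+iA_2$, with $\lambda\in\CC$ and $A_1,A_2\in\fp$. Since $\mu(v)=0$, the vectors $\lambda v$, $A_1v$ and $iA_2v$ are orthogonal for the real part of the inner product. Therefore
\begin{equation}\label{stiff}
\|Zv\|\geq\delta|Z|/2\qquad\text{for }Z\in\fh.
\end{equation}
In particular, $W=(\fh v)^\perp$ has dimension $q$. Let $s=\theta\delta^2$, where $\theta>0$ is a small absolute constant, and let $B\subset W$ be the open ball of radius $2s$. We show that $v+B$ is a slice for the action on which $\varphi$ grows quadratically.

\begin{lemma}\label{growth}
For each $w\in B$, there is $A\in\fp$ with $|A|\le s$ and $\mu(e^A(v+w))=0$. Moreover,
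\[ \tfrac12\|w\|^2\le\varphi(v+w)\le\|w\|^2. \]
\end{lemma}

\begin{proof}
Let $Y\in\fp$ with $|Y|=1$, and put $p(\tau)=\|e^{\tau Y}(v+w)\|^2$. Then $p(0)=1+\|w\|^2$ and $p'(0)=2\langle Yw,w\rangle$. For $0\le\tau\le1/2$, we have
\[ p''(\tau)=4\|e^{\tau Y}Y(v+w)\|^2\geq4e^{-1}(\delta-2s)^2\geq\delta^2, \]
so $p(\tau)\geq p(0)-2\|w\|^2\tau+\delta^2\tau^2/2$ on this interval. As $p$ is convex, $p(\tau)>p(0)$ for all $\tau>4\|w\|^2/\delta^2$. Hence the length attains its minimum on $G\cdot(v+w)$ at a point $e^A(v+w)$ with $|A|\le4\|w\|^2/\delta^2\le s$. The square of this minimum lies between $1+\|w\|^2-2\|w\|^4/\delta^2$ and $1+\|w\|^2$.
\end{proof}

\begin{lemma}\label{slice}
If $h(v+w)=v+w'$ with $h\in H$ and $w,w'\in B$, then $h=1$.
\end{lemma}

\begin{proof}
Let $y=e^A(v+w)$ and $y'=e^{A'}(v+w')$ be the zeros of $\mu$ given by Lemma \ref{growth}. Both are at distance $O(s)$ from $v$. Write $e^{A'}he^{-A}=\lambda ke^Y$, with $\lambda>0$, $k\in\hat K$ and $Y\in\fp$. Then $y$ and $e^Yy$ are both zeros of $\mu$. So the convex function $\|e^{\tau Y}y\|^2$ is constant on $[0,1]$, and therefore $Yy=0$. By (\ref{stiff}), this forces $Y=0$.

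Thus $\lambda ky=y'$, so that $\log\lambda$ and $\|kv-v\|$ are $O(s)$. By rigidity, $k$ is the exponential of an element of $\hat\fk$ of norm $O(s/\delta)=O(\theta\delta)$. The Baker--Campbell--Hausdorff formula now gives $h=e^Z$, with $Z\in\fh$ and $|Z|=O(\theta\delta)$. Projecting the equation $(e^Z-1)(v+w)=w'-w$ orthogonally to $\fh v$, we obtain
\[ \|Zv\|\le2s|Z|+2|Z|^2=O(\theta\delta)|Z|. \]
For small $\theta$, this and (\ref{stiff}) imply that $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{effKN}]
By the two lemmas, all points of $v+B$ are free, and $w\mapsto\pi(v+w)$ is an injective holomorphic map $B\to X^{\mathrm{fr}}$. As both sides are manifolds of dimension $q$, this map is a coordinate chart around $x=\pi(v)$. We now insert a logarithmic pole into a metric on $L$, in the way that is usual for Seshadri constants (compare \cite[\S5.3]{Laz}).

By (\ref{FW}), Lemma \ref{growth} and the compactness of the sphere $\|w\|=s$, there are finitely many homogeneous invariants $f_j$ such that the function
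\[ \psi=\max_j\frac{\log|f_j|^2}{\deg f_j} \]
satisfies $\psi\le\varphi$ on $V$, and $\psi(v+w)>s^2/3$ for $\|w\|=s$. After taking powers, the $f_j$ are sections of one line bundle $eL$. So $\psi$ defines a singular metric on $L$ with plurisubharmonic local weights, and its weight in our chart is $\psi(v+w)$.

Put $t=s^2/16$ and
\[ \psi_0(w)=\frac{s^2}4+t\log\frac{\|w\|^2}{s^2}. \]
For $\|w\|=s$, we have $\psi_0(w)<\psi(v+w)$. For $\|w\|=s/4$, we have $\psi_0(w)>s^2/16\geq\psi(v+w)$. We may therefore replace the weight by $\max(\psi_0(w),\psi(v+w))$ on the shell between these two spheres, and by $\psi_0(w)$ inside the smaller one. The new metric still has plurisubharmonic local weights.

Let $\Gamma$ be an irreducible curve through $x$. On the normalisation of $\Gamma$, the curvature of the new metric is a positive measure of total mass $L\cdot\Gamma$. The points over $x$ carry mass $t\mult_x\Gamma$. Hence $\varepsilon(x)\geq t=\theta^2\delta^4/16$.
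\end{proof}

\subsection{The codimension of the exceptional set}

It remains to see that every cone of small codimension passes close to a Gaussian vector, whatever its degree. We use Schechtman's argument for Dvoretzky's theorem \cite{Sch}.

\begin{lemma}\label{distance}
Let $Z\subset V$ be an irreducible algebraic cone of codimension $b<N$. Then a Gaussian vector $v$ satisfies $\EE\dist(v,Z)\le C\sqrt{b+1}$.
\end{lemma}

\begin{proof}
Let $S:\CC^{b+1}\to V$ have independent Gaussian vectors as columns. For a unit vector $x$, put $f(x)=\dist(Sx,Z)$. This depends only on the class of $x$ in $\PP^b$, and it has the same distribution as $\dist(v,Z)$. Every $(b+1)$-dimensional subspace of $V$ contains a line of $Z$, so $\min f=0$.

Represent two points of $\PP^b$ by unit vectors $x$ and $y$ with $\langle x,y\rangle\geq0$. Then $x+y$ and $x-y$ are orthogonal, so $S(x+y)$ and $S(x-y)$ are independent. For a fixed value of the first, $f(x)-f(y)$ is an odd $1$-Lipschitz function of the second. By (G1), the process $f$ therefore has sub-Gaussian increments for the metric $\|x-y\|$. For $0<\tau\le2$, the space $\PP^b$ is covered by $(C/\tau)^{2b+2}$ balls of radius $\tau$. So Dudley's inequality \cite[\S8.1]{Ver} gives $\EE(f(x)-\min f)\le C\sqrt{b+1}$.
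\end{proof}

\begin{thm}\label{main}
There is an absolute constant $C$, and for each $0<\eta<1$ there is a number $N_0(\eta)$, such that the following holds. Let $G\subset\GL(V)$ be a non-trivial connected semisimple group, and let $V$ be a sum of copies of one irreducible representation. Suppose that $N=\dim V\geq N_0(\eta)$ and $\dim G\le N^{1-\eta}$. Then there is a Zariski closed $G$-invariant cone $\mathcal E\subset V$ such that:
\begin{enumerate}
\item $\mathcal E$ has codimension at least $\ell/C$.
\item Every point of $V-\mathcal E$ is free.
\item For every multiple $d\geq N^{200/\eta}$ of $m$, the invariants of degree $d$ have no common zero on $V-\mathcal E$, and they define an injective immersion $\PP(V-\mathcal E)/G\to\PP(R_d^*)$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a rational number $t$ with $2N^{1-200/\eta}\le t\le N^{-185/\eta}$, and let $\mathcal E$ be the complement of $\pi^{-1}(X_t)$ in $V$. This set is closed and $H$-invariant. Part ii) holds by definition, and iii) is Proposition \ref{degree}.

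By Theorem \ref{effKN}, the image of an $N^{-46/\eta}$-rigid vector has Seshadri constant at least $N^{-184/\eta}/C$, which exceeds $t$ for large $N$. So Theorem \ref{abundant} shows that $\dist(v,\mathcal E)\geq c\sqrt\ell$ with probability at least $3/4$. Let $Z$ be an irreducible component of $\mathcal E$, of codimension $b$. If $b<N$, then Lemma \ref{distance} gives $\frac34c\sqrt\ell\le C\sqrt{b+1}$. Since $N^\eta\le\ell\le N$, part i) follows for large $N$.
\end{proof}

The theorem applies to all special families of small codimension at once.

\begin{cor}
In the situation of Theorem \ref{main}, let $d$ be as in iii), and let $Z\subset V$ be any irreducible algebraic cone of codimension less than $\ell/C$. Then some invariant of degree $d$ does not vanish on $Z$, and the ratios of such invariants generate the function field of the closure of $\pi(Z\cap V^{\mathrm{ss}})$.
\end{cor}

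\begin{proof}
The cone $Z$ is not contained in $\mathcal E$, and an injective morphism of complex varieties is birational onto its image.
\end{proof}

\section{Spaces of tensors and forms}\label{sec ex}

Any set $\mathcal E$ as in Theorem \ref{main} must contain the null cone, which is the union of the unstable Hesselink strata. We now compute $\ell$ for tensors and for forms, and compare it with the codimension of the null cone. In each case $G$ is the image in $\GL(V)$ of the group named.

\subsection{Tensors}

Let $\SL(p_1)\times\dots\times\SL(p_k)$ act on $V=\CC^{p_1}\otimes\dots\otimes\CC^{p_k}$, where all $p_j\geq2$, and put $p=\max p_j$. For $A=(A_1,\dots,A_k)\in\fp$, we have $\|A\|^2=N\sum\tr(A_j^2)/p_j$. We also have $|A_j|^2\le(1-1/p_j)\tr(A_j^2)$, and equality can occur. The Cauchy--Schwarz inequality then gives
\[ \ell=\frac N{\sum_j(p_j-1)}\geq\frac N{kp}. \]
On the other hand, a tensor with a zero slice is unstable, so the null cone has codimension at most $N/p$.

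\begin{cor}\label{tensors}
Suppose that $\sum p_j^2\le N^{1-\eta}$ and $N\geq N_0(\eta)$. Let $d\geq N^{200/\eta}$ be divisible by every $p_j$. Then the invariants of degree $d$ separate the orbits in $\PP(V)$ outside a closed set of codimension at least $N/(Ckp)$. Their common zero set has codimension between $N/(Ckp)$ and $N/p$.
\end{cor}

For $p_1=\dots=p_k$ and $k\geq3$, the hypotheses hold with $\eta=1/4$ in all but finitely many cases.

\subsection{Forms}

Let $\SL(p)$ act on the space $V$ of forms of degree $D\geq3$ in $p\geq2$ variables. Then $m=p/\gcd(p,D)$. Since $N\geq p^3/6$, we have $n\le N^{3/4}$ for large $N$. The trace form of $V$ is $\binom{p+D}{p+1}$ times that of $\CC^p$, and the operator norm on $V$ is $D$ times that on $\CC^p$. Hence
\[ \ell=\frac{(p+D)N}{D(p^2-1)}\geq\frac N{Dp}. \]
A form which omits a variable is unstable, so the null cone has codimension at most $DN/p$.

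\begin{cor}\label{forms}
The following holds for all but finitely many pairs $(p,D)$ with $p\geq2$ and $D\geq3$. Let $d\geq N^{800}$ be such that $p$ divides $dD$. Then the invariants of degree $d$ determine a hypersurface of degree $D$ in $\PP^{p-1}$ up to projective equivalence, outside a closed set of codimension at least $N/(CDp)$. Their common zero set has codimension between $N/(CDp)$ and $DN/p$.
\end{cor}

Thus, for fixed $k$ or $D$, the codimension in Theorem \ref{main} is optimal up to a constant factor. Replacing $V$ by a sum of $j$ copies multiplies both $\ell$ and these upper bounds by $j$. So the same is true for the representations studied in \cite{DM2}.

We finish with an example which shows that $\mathcal E$ has to contain many stable points. It uses the observation from \cite{BI} that the determinants of the symmetries of a form constrain the degrees of the invariants which do not vanish on it.

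\begin{ex}
For $2\le s<p$, consider the cubic forms
\[ F=x_1^2x_2+x_2^2x_3+\dots+x_{s-1}^2x_s+x_s^3+F'(x_{s+1},\dots,x_p), \]
where $F'$ is smooth. They are smooth, and hence stable, and they form a family of codimension at most $sp^2$. Let $\zeta$ be a root of unity of order $2^{s-1}$. Let $g$ multiply $x_i$ by $\zeta^{(-2)^{i-1}}$ for $i\le s$, and fix the other variables. Then $g$ fixes $F$, and $\det g$ has order $2^{s-1}$. A nonzero invariant $f$ of degree $d$ satisfies $f(F\circ g)=(\det g)^{3d/p}f(F)$, where $3d/p$ is an integer. So $f(F)=0$ whenever $0<d<2^{s-1}p/3$.

Taking $s$ proportional to $\log p$, we obtain, for every $a\geq1$ and all large $p$, a family of smooth cubics of codimension $O(ap^2\log p)$ on which all invariants of positive degree at most $p^a$ vanish.
\end{ex}

\end{document}
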